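\documentclass[11pt,oneside]{article}
\usepackage{geometry}
\usepackage{amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\all}{\mathrm{all}}

\title{Trajectory large deviations in non-interacting systems: traps, entropy constraints and the generalised random energy model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ independently flipping Ising spins in the landscape of the generalised random energy model (GREM). We prove a quenched large deviation principle for the whole history of the energy, jointly with the empirical measure of the single-spin paths. The rate function is explicit: it is a relative entropy plus half the sum of the squared depths of the visited traps, provided every finite set of traps satisfies a Shannon entropy bound. We prove the corresponding result for all-to-all dynamics as well. The known cumulant generating functions for the random energy model (REM) are special cases. We obtain the trajectory phase diagram of the GREM, which has partially frozen phases, and the free energies for time-dependent fields and for a fixed initial configuration. Although the two dynamics agree for the REM in a constant field, a reversal of the field separates them. The rate function of the time-integrated REM energy turns out to be non-convex, which corrects a statement in earlier work.
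\end{abstract}

\section{Introduction}

The thermodynamics of trajectories weights the histories of a stochastic process by a time-integrated observable and looks for singularities of the resulting free energy \cite{LAW}. Such singularities can occur even for independent spins, if the observable couples them. Garrahan, Manai and Warzel \cite{GMW} showed this for the energy $U$ of the REM \cite{Der80}. For all-to-all dynamics $\omega$ with uniform initial distribution and $\lambda\ge0$, they proved that almost surely
\begin{equation}\label{eq:known}
\lim_{N\to\infty}\frac1{Nt}\ln E\Big[e^{-\lambda\int_0^tU(\omega(s))\,ds}\Big]=\max\{0,\,t^{-1}p_0(t\lambda)-1\}.
\end{equation}
Here $p_0(\beta)=\max_{|z|\le\beta_c}(\beta z-z^2/2)$ is the pressure of the REM and $\beta_c=\sqrt{2\ln2}$. They conjectured the same formula for single spin flips. Manai and Warzel \cite{MW25} proved this, including a tilt of the activity, which amounts to a rescaling of time. Both proofs use spectral information on the tilted generator.

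Formula \eqref{eq:known} concerns one observable in an uncorrelated landscape, and it does not determine the large deviations even of that observable. In this paper we find the exponential cost of \emph{every} energy history. We do so for both dynamics and for the correlated landscapes of the GREM \cite{Der85}. The proofs are probabilistic and use no spectral theory.

For spin flips, our rate function is an annealed cost restricted by entropy constraints. This structure, and its derivation by first and second moments, is known from the statics of the GREM \cite{CCP,JR}. The closest result of this type is the quenched Sanov theorem of Bolthausen and Kistler \cite{BK}. The need for one constraint for each subset of traps has the same origin as in the appearance of small subgraphs in random graphs \cite{Bol}. In our problem the number of traps and their relative positions are not prescribed: they are selected by the trajectory. Annealed deviations for random walks in random scenery on $\mathbb Z^d$ are treated in \cite{GKS}, and non-convex dynamical rate functions occur in a different setting in \cite{NT}.

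\section{Unbiased dynamics}

Fix $t>0$. We consider two processes $\omega:[0,t]\to\mathcal Q_N=\{-1,1\}^N$.

Under the \emph{spin-flip dynamics} $P_N$, the spins follow independent paths $\xi_1,\dots,\xi_N$ with a common law $P$. Under $P$, the spin flips at the points of a Poisson process of rate one, and its initial value has an arbitrary fixed distribution. We speak of the \emph{uniform start} if this distribution is symmetric, and of the \emph{fixed start} if it is concentrated on $+1$. We regard $P$ as an element of $\mathcal M(\mathcal D)$, the probability measures with the weak topology on the Skorokhod space $\mathcal D$ of paths $[0,t]\to\{-1,1\}$.

Under the \emph{all-to-all dynamics} $P_N^{\all}$, the initial configuration is uniform, and it is resampled uniformly whenever a Poisson clock of rate $N$ rings. Every transition thus has rate $N2^{-N}$, as in \cite{GMW}.

\section{Trajectory observables and GREM}

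Divide the spins into $n$ blocks of sizes $N_j$, where $N_j/N\to x_j>0$. Put $y_k=x_1+\dots+x_k$ and $y_0=0$. The \emph{prefix} $\sigma|_k$ of a configuration consists of its first $k$ blocks. Let $X_k(\sigma)=X_k(\sigma|_k)$ be centred Gaussian variables of variance $N$, independent for distinct prefixes. Prefixes of different lengths count as distinct. The GREM with weights $a\in[0,\infty)^n$ is
$$
U(\sigma)=a\cdot X(\sigma),\qquad X=(X_1,\dots,X_n).
$$
The REM is the case $n=1$, $a=1$. We write $\mathbb P$ and $\mathbb E$ for the disorder, which is independent of the dynamics and may be coupled arbitrarily for different $N$.

All large deviation principles (LDPs) below have speed $N$. We recall the static one \cite{JR}: almost surely, the measures $m_N=2^{-N}\sum_\sigma\delta_{X(\sigma)/N}$ satisfy an LDP whose rate function is $|e|^2/2$ on
\begin{equation}\label{eq:K}
\mathcal K=\Big\{e\in\mathbb R^n:\ \tfrac12\textstyle\sum_{j\le k}e_j^2\le y_k\ln2\ \text{ for all }k\Big\}
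\end{equation}
and is infinite elsewhere.

The energy history of a trajectory is $h_N(s)=X(\omega(s))/N$. Since it may oscillate rapidly, we record it through its occupation measure. For a function $h$ on $[0,t]$ let
$$
\nu_h(ds,de)=ds\,\delta_{h(s)}(de),\qquad\text{and put}\quad \nu_N=\nu_{h_N}.
$$
By a union bound and the Borel--Cantelli lemma, almost surely $\max_{k,\sigma}|X_k(\sigma)|\le2N$ for large $N$. Then $\nu_N$ belongs to the set $\mathcal Y$ of measures on $[0,t]\times[-2,2]^n$ whose first marginal is Lebesgue measure. This set is compact in the weak topology. We metrise it by the Wasserstein distance, so that $\dist(\nu_g,\nu_h)\le\|g-h\|_1$.

For spin flips we also record $L_N=(L_N^1,\dots,L_N^n)\in\mathcal M(\mathcal D)^n$, where $L_N^j$ is the empirical measure of the paths in block $j$. By Sanov's theorem \cite[Sec.~6.2]{DZ}, $L_N$ is exponentially tight and satisfies an LDP with the good rate function
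$$
H(\mu)=\sum_{j=1}^nx_jH(\mu_j|P),
$$
where $H(\cdot|\cdot)$ denotes relative entropy.

\section{Trajectory large deviations}

Let $\mu\in\mathcal M(\mathcal D)^n$ and $\nu\in\mathcal Y$. Write $s\sim_ks'$ if $\mu_j(\xi(s)=\xi(s'))=1$ for all $j\le k$. This says that the first $k$ blocks are macroscopically in the same state at the two times. Call two points of $\{(s,e)\in\supp\nu:e_k\ne0\}$ equivalent if
$$
s\sim_ks'\qquad\text{and}\qquad(e_1,\dots,e_k)=(e_1',\dots,e_k').
$$
An equivalence class $\gamma$ is a \emph{trap} of level $k(\gamma)=k$. Its signed depth is $z_\gamma=e_k$, and $s_\gamma$ denotes the time of any of its points. For a finite set $\Gamma$ of traps, of any levels, let
$$
S_\mu(\Gamma)=\sum_{j=1}^nx_j\,\Sh_{\mu_j}\big(\xi(s_\gamma):\gamma\in\Gamma,\ k(\gamma)\ge j\big),
$$
where $\Sh_{\mu_j}$ is the joint Shannon entropy under $\mu_j$. This number does not depend on the choice of the times $s_\gamma$. We call $(\mu,\nu)$ \emph{admissible} if
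\begin{equation}\label{eq:adm}
\frac12\sum_{\gamma\in\Gamma}z_\gamma^2\le S_\mu(\Gamma)\qquad\text{for every finite set $\Gamma$ of traps.}
\end{equation}
Our main result reads as follows.

\begin{theorem}\label{thm:flip}
For every $t>0$, every initial distribution of a spin and almost every realisation of the GREM, the laws of $(L_N,\nu_N)$ under $P_N$ satisfy an LDP on $\mathcal M(\mathcal D)^n\times\mathcal Y$ with the good rate function
\begin{equation}\label{eq:J}
J(\mu,\nu)=\begin{cases}H(\mu)+\frac12\sum_\gamma z_\gamma^2,&(\mu,\nu)\text{ admissible},\\ \infty,&\text{otherwise}.\end{cases}
\end{equation}
The sum runs over all traps, and is the supremum of its finite partial sums.
\end{theorem}

Its counterpart for all-to-all dynamics has no constraint linking different traps.

\begin{theorem}\label{thm:all}
For every $t>0$ and almost every realisation of the GREM, the laws of $\nu_N$ under $P_N^{\all}$ satisfy an LDP on $\mathcal Y$ with the good rate function
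\begin{equation}\label{eq:I}
I(\nu)=\inf\sum_i\Big(|I_i|+\tfrac12|e^{(i)}|^2\Big).
\end{equation}
The infimum is over all at most countable families of disjoint open intervals $I_i\subset(0,t)$ and vectors $e^{(i)}\in\mathcal K$ such that $\nu=\nu_h$ for $h=\sum_ie^{(i)}1_{I_i}$. It is infinite if no such family exists.
\end{theorem}

Both theorems are proved in Section~\ref{sec:proof}. We first explain \eqref{eq:J} and draw some consequences.

\begin{enumerate}
\item The term $H(\mu)$ is the cost of steering the spins, and $z_\gamma^2/2$ is the cost of arriving at a prefix of depth $z_\gamma$.
\item There are about $e^{NS_\mu(\Gamma)}$ tuples of prefixes in the relative positions prescribed by $\mu$. Condition \eqref{eq:adm} says that a typical landscape contains such a tuple with the required depths. For the traps met at a single time, and unbiased spins, it reduces to \eqref{eq:K}.
\item Distinct traps may lie at distance $o(N)$, and the walk can then divide its time between them. For the REM with uniform start and distinct $z,z'\ne0$, the history $ds\otimes\frac12(\delta_z+\delta_{z'})$ costs $t+(z^2+z'^2)/2$ if $z^2+z'^2\le\beta_c^2$. Under all-to-all dynamics its cost is infinite.
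\end{enumerate}

For a field $\lambda(\cdot)\in L^1[0,t]$, the map $\nu\mapsto\int\lambda(s)\,a\cdot e\,d\nu$ is continuous on $\mathcal Y$, being a uniform limit of such maps with continuous fields. Varadhan's lemma \cite[Thm.~4.3.1]{DZ} therefore gives, almost surely and for all fields simultaneously,
\begin{equation}\label{eq:var}
\Theta[\lambda]:=\lim_{N\to\infty}\frac1N\ln\int e^{-\int_0^t\lambda(s)U(\omega(s))ds}\,dP_N
=\max_{\mu,\nu}\Big\{-\int\lambda(s)\,a\cdot e\,d\nu-J(\mu,\nu)\Big\}.
\end{equation}
The corresponding limit $\Theta^{\all}[\lambda]$ is given by the same formula with $I$ in place of $J$.

\section{Trajectory phase diagram}

The normalised pressure of the first $k$ levels of the GREM is
$$
p^{[k]}(\beta)=\max\big\{\beta\,a\cdot e-\tfrac12|e|^2:\ e\in\mathcal K,\ e_j=0\text{ for }j>k\big\},\qquad0\le k\le n .
$$

\begin{corollary}\label{cor:grem}
For the GREM with uniform start and a constant field $\lambda\ge0$,
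$$
\Theta[\lambda]=\max_{0\le k\le n}\big\{p^{[k]}(t\lambda)-ty_k\big\},\qquad
\Theta^{\all}[\lambda]=\max\big\{0,\ p^{[n]}(t\lambda)-t\big\}.
$$
\end{corollary}

For the REM this is \eqref{eq:known} for both dynamics. In general, the $k$th term describes a phase in which the first $k$ blocks are frozen while the others flip at the typical rate. Intermediate values of $k$ do occur. For $n=2$, small $t$ and $tλ^2$ fixed in the interval $(2x_1/a_1^2,\,2x_2/a_2^2)$, the constraints \eqref{eq:K} are inactive and the unique maximiser is $k=1$. All-to-all dynamics has no such phase. The maximum over $k$ is the dynamical analogue of the formula for the thermal free energy of the quantum GREM in \cite{MW22}.

The theorems also give the fluctuations of $U_t=\int_0^tU(\omega(s))\,ds$.

\begin{corollary}\label{cor:rate}
For the REM with uniform start and either dynamics, $U_t/(Nt)$ almost surely satisfies an LDP with rate function
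$$
\psi_t(u)=\begin{cases}
\frac32(t|u|)^{2/3},&|u|\le\min\{\sqrt t,\ \beta_c^3/t\},\\
t+u^2/2,&\sqrt t\le|u|\le\beta_c,\\
t|u|/\beta_c+\ln2,&\beta_c^3/t\le|u|\le\beta_c,\\
\infty,&|u|>\beta_c.
\end{cases}
$$
\end{corollary}

In \cite[Sec.~4]{GMW} and \cite[Sec.~1.2]{MW25}, an LDP is stated whose rate function is $t$ times the Legendre transform of \eqref{eq:known}. That function is the convex hull of $\psi_t$. It is $O(|u|)$ at the origin, so the stated lower bound fails near every small $u\ne0$. The G\"artner--Ellis theorem invoked there yields lower bounds only at exposed points. Formula \eqref{eq:known} itself is not affected.

\section{Field reversal and fixed start}

The geometry of the hypercube becomes visible already for the REM once the walk has to travel. Let $\Sh(d)$ be the entropy of a Bernoulli variable with parameter $d$, and let $D(d\|q)$ be the relative entropy of two such variables. The probability that a free spin changes sign over a time $\tau$ is $q(\tau)=(1-e^{-2\tau})/2$.

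\begin{corollary}\label{cor:rev}
Consider the REM with uniform start and $t=2T$. Let the field equal $\lambda>0$ on $[0,T]$ and $-\lambda$ on $(T,2T]$. Then $\Theta^{\all}=2\max\{0,p_0(\lambda T)-T\}$, whereas
\begin{equation}\label{eq:rev}
\Theta=\max\Big\{\sum_{i=1,2}\Big(T_i(\lambda z_i-1)-\frac{z_i^2}2\Big)-D(d\|q(\tau))\Big\}.
\end{equation}
The maximum is over $T_i\in[0,T]$, $\tau\in[0,2T-T_1-T_2]$, $d\in[0,1]$ and $z_i\in[0,\beta_c]$ with $(z_1^2+z_2^2)/2\le\ln2+\Sh(d)$. One has $\Theta\le\Theta^{\all}$, with strict inequality if and only if
$$
p_0(\lambda T)>T\qquad\text{and}\qquad\lambda T>\sqrt{\ln2}.
$$
\end{corollary}

The new threshold $\sqrt{\ln2}=\beta_c/\sqrt2$ is the largest common depth at which a valley and a peak can be found at distance $o(N)$.

\begin{corollary}\label{cor:fix}
For the REM with fixed start and a constant field $\lambda\ge0$,
\begin{equation}\label{eq:fix}
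\Theta[\lambda]=\max\Big\{(t-\tau)(\lambda z-1)-\frac{z^2}2-D(d\|q(\tau))\Big\},
\end{equation}
where $\tau\in[0,t]$, $d\in[0,1]$ and $0\le z\le\sqrt{2\Sh(d)}$. Throughout the inactive region $p_0(t\lambda)>t$, this is strictly smaller than the value $p_0(t\lambda)-t$ for the uniform start.
\end{corollary}

\section{Proof of the large deviation results}\label{sec:proof}

Theorem~\ref{thm:flip} follows from matching local bounds. Both use a continuity property of the marginals.

\begin{lemma}\label{lem:cont}
Let $\mu^{(m)}\to\mu$ in $\mathcal M(\mathcal D)$ with $\mu\ll P$, and let $s_i^{(m)}\to s_i$ for $i=1,\dots,l$. Then the law of $(\xi(s_i^{(m)}))_i$ under $\mu^{(m)}$ converges to the law of $(\xi(s_i))_i$ under $\mu$.
\end{lemma}

\begin{proof}
By Skorokhod's representation theorem we may assume that $\xi^{(m)}\to\xi$ almost surely in $\mathcal D$. Since $\mu\ll P$, the path $\xi$ is almost surely continuous at each $s_i$. Hence $\xi^{(m)}(s_i^{(m)})\to\xi(s_i)$.
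\end{proof}

In particular, if $H(\mu)<\infty$, the classes of $\sim_k$ are closed.

\begin{proposition}\label{prop:up}
For every $(\mu,\nu)$ and every real $M<J(\mu,\nu)$, there is an open neighbourhood $O$ of $(\mu,\nu)$ such that almost surely
$$
\limsup_{N\to\infty}N^{-1}\ln P_N\big((L_N,\nu_N)\in O\big)\le-M .
$$
\end{proposition}

\begin{proof}
If $M<H(\mu)$, this follows from Sanov's theorem. We may therefore assume that $H(\mu)<\infty$ and that there is a trap. Fix $\varepsilon>0$ and a non-empty finite set $\Gamma$ of traps, with representatives $(s_\gamma,e^\gamma)\in\supp\nu$. Put $E_\Gamma=\frac12\sum_{\gamma\in\Gamma}z_\gamma^2$ and
$$
B_\gamma=\{(s,e):|s-s_\gamma|<r,\ |e-e^\gamma|_\infty<r\}.
$$
By Lemma~\ref{lem:cont}, Sanov's theorem and the Gaussian tail bound, we can choose $r>0$ and an open set $O_1\ni\mu$ with the following properties.
\begin{enumerate}
\item[(a)] For all $\mu'\in O_1$ and all times with $|s'_\gamma-s_\gamma|<r$,
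$$
\sum_jx_j\Sh_{\mu_j'}\big(\xi(s'_\gamma):k(\gamma)\ge j\big)\le S_\mu(\Gamma)+\varepsilon .
$$
Moreover, $\mu_j'(\xi(s_\gamma')\ne\xi(s'_{\tilde\gamma}))>0$ whenever $\mu_j(\xi(s_\gamma)\ne\xi(s_{\tilde\gamma}))>0$.
\item[(b)] Every non-zero difference $|e_j^\gamma-e_j^{\tilde\gamma}|$ exceeds $2r$.
\item[(c)] For large $N$ we have $P_N(L_N\in O_1)\le e^{-N(H(\mu)-\varepsilon)}$ and, with $Z$ standard normal,
$$
\prod_{\gamma\in\Gamma}\mathbb P\big(|Z/\sqrt N-z_\gamma|<r\big)\le e^{-N(E_\Gamma-\varepsilon)} .
$$
\end{enumerate}
Let $c=\frac12\min_\gamma\nu(B_\gamma)>0$ and $O=O_1\times\{\nu':\nu'(B_\gamma)>c\text{ for all }\gamma\in\Gamma\}$. This is an open neighbourhood of $(\mu,\nu)$.

Suppose that $L_N\in O_1$ and that some times $s'_\gamma$ satisfy
\begin{equation}\label{eq:hit}
(s_\gamma',h_N(s_\gamma'))\in B_\gamma\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
Then the prefixes $\omega(s_\gamma')|_{k(\gamma)}$ are pairwise distinct. To see this, take two traps of the same level $k$. If their times are not $\sim_k$-equivalent, then by (a) the prefixes differ in some spin. Otherwise their representatives differ in a coordinate $e_j$ with $j\le k$, and by (b) the prefixes have different values of $X_j$.

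It follows that, for a fixed trajectory with $L_N\in O_1$ and fixed times, \eqref{eq:hit} has $\mathbb P$-probability at most $e^{-N(E_\Gamma-\varepsilon)}$. Integration over the times gives $\mathbb E\prod_\gamma\nu_N(B_\gamma)\le t^{|\Gamma|}e^{-N(E_\Gamma-\varepsilon)}$. By Markov's inequality and (c),
$$
\mathbb E\,P_N\big((L_N,\nu_N)\in O\big)\le(t/c)^{|\Gamma|}e^{-N(H(\mu)+E_\Gamma-2\varepsilon)}.
$$
By Markov's inequality and Borel--Cantelli, the upper limit in the proposition is almost surely at most $-H(\mu)-E_\Gamma+2\varepsilon$. If $(\mu,\nu)$ is admissible, suitable choices of $\Gamma$ and $\varepsilon$ make this smaller than $-M$.

If $(\mu,\nu)$ is not admissible, choose $\Gamma$ and $\varepsilon$ with $E_\Gamma>S_\mu(\Gamma)+2\varepsilon$. For any trajectory with $(L_N,\nu_N)\in O$ there are times satisfying \eqref{eq:hit}. Hence there are distinct prefixes $\zeta_\gamma$ with $|X_{k(\gamma)}(\zeta_\gamma)/N-z_\gamma|<r$. Their joint type in block $j$ is the law of $(\xi(s'_\gamma):k(\gamma)\ge j)$ under $L_N^j$, so these types obey the entropy bound in (a). There are polynomially many types, and in block $j$ a type of entropy $S$ has at most $e^{N_jS}$ realisations. The number of candidate tuples is thus at most $e^{N(S_\mu(\Gamma)+\varepsilon)+o(N)}$. The probability that one of them has the required energies is at most
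$$
e^{N(S_\mu(\Gamma)-E_\Gamma+2\varepsilon)+o(N)},
$$
which is summable. Almost surely, the event $\{(L_N,\nu_N)\in O\}$ is therefore empty for large $N$.
\end{proof}

For the lower bound we must realise histories that oscillate between traps. We reserve a bounded number of spins for this purpose. Steering them has no exponential cost, and it gives access to fresh Gaussian variables.

\begin{proposition}\label{prop:low}
If $J(\mu,\nu)<\infty$ and $O$ is an open neighbourhood of $(\mu,\nu)$, then almost surely
$$
\liminf_{N\to\infty}N^{-1}\ln P_N\big((L_N,\nu_N)\in O\big)\ge-J(\mu,\nu).
$$
\end{proposition}

\begin{proof}
We may assume that $O=O_1\times O_2$.

\smallskip\noindent\emph{Step 1: finitely many traps and strict constraints.}
Let $\phi(z)=(1-\eta)z\,1_{\{|z|>\eta\}}$, and let $\nu'$ be the image of $\nu$ when $\phi$ is applied to each energy coordinate. Fix $\eta\in(0,1)$ so small that $\nu'\in O_2$. Call a trap of $(\mu,\nu)$ \emph{deep} if $|z_\gamma|>\eta$. There are finitely many deep traps, since $J(\mu,\nu)<\infty$. Hence the set $\Phi$ consisting of $0$ and all $\phi(z_\gamma)$ is finite, and $\nu'$ is carried by $[0,t]\times\Phi^n$.

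Group the deep traps into clusters $i=1,\dots,K$ according to their level $k_i$ and their $\sim_{k_i}$-class of times $C_i$. The case $K=0$ is allowed. Choose $s_i\in C_i$. Let $V_i\subset\Phi^{k_i}$ be the set of vectors $(\phi(e_1),\dots,\phi(e_{k_i}))$ arising from the traps in cluster $i$. The last coordinate of each such vector is non-zero. Put $E_i=\frac12\sum_{v\in V_i}v_{k_i}^2$. For a set $\mathcal S$ of clusters, the value of $S_\mu$ on the set of all their traps is
$$
S(\mathcal S)=\sum_jx_j\Sh_{\mu_j}\big(\xi(s_i):i\in\mathcal S,\ k_i\ge j\big).
$$
By \eqref{eq:adm} and the factor $1-\eta$,
\begin{equation}\label{eq:strict}
\sum_{i\in\mathcal S}E_i<S(\mathcal S)\quad\text{for all }\mathcal S\ne\emptyset,\qquad H(\mu)+\sum_{i=1}^KE_i\le J(\mu,\nu).
\end{equation}

Call $v\in\Phi^n$ \emph{allowed at time $s$} if, for every $k$ with $v_k\ne0$, some cluster $i$ has $k_i=k$, $s\in C_i$ and $(v_1,\dots,v_k)\in V_i$. The measure $\nu'$ is carried by allowed pairs $(s,v)$. Partition $[0,t]$ into finitely many Borel sets $A$ of small diameter, each contained in or disjoint from each $C_i$. Split each $A$ into pieces of Lebesgue measure $\nu'(A\times\{v\})$, $v\in\Phi^n$, and put $g=v$ on the corresponding piece. Then $g(s)$ is allowed at almost every time $s$, and $\nu_g\in O_2$ if the diameters are small enough. Fix $\delta>0$ such that $\nu_h\in O_2$ for all $h:[0,t]\to[-2,2]^n$ with $\|h-g\|_1\le3\delta$.

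\smallskip\noindent\emph{Step 2: pointers.}
Fix $m$ with $2^m\ge|\Phi|$, and identify $\Phi$ with a subset of $\{-1,1\}^m$. Call the last $m$ spins of each block its \emph{pointer}, and call the remaining spins the \emph{bulk}. Consider the event that the $n$ pointers read $g(s)$ for all $s$ outside a set of measure at most $\delta/(4n)$. Its probability does not depend on $N$. It is positive, because $g$ can be approximated in measure by step functions and the pointers form a finite irreducible Markov chain.

Let $Q$ be the law under which the pointers are conditioned on this event and, independently, the bulk spins are independent with law $\mu_j$ in block $j$. Let $\zeta_i$ be the bulk part of $\omega(s_i)|_{k_i}$. By Fubini's theorem, $Q$-almost surely the bulk part of $\omega(s)|_{k_i}$ equals $\zeta_i$ for almost every $s\in C_i$.

Write $(\zeta,v)$ for the prefix with bulk part $\zeta$ and pointers $v$. Call a bulk prefix $\zeta$ of level $k_i$ \emph{$i$-good} if
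$$
|X_{k_i}(\zeta,v)-Nv_{k_i}|\le\sqrt N\qquad\text{for all }v\in V_i .
$$
This event has $\mathbb P$-probability $\pi_i=e^{-NE_i+O(\sqrt N)}$, and events concerning distinct bulk prefixes are independent. Let $G$ be the event that $\zeta_i$ is $i$-good for every $i$, and let
$$
R=\sum_{k=1}^n\int_0^t\frac{|X_k(\omega(s))|}N\,1\{\text{the $k$th pointer reads $0$ at time $s$}\}\,ds .
$$
Consider a time at which the pointers read $g(s)$. If $g_k(s)=0$, the $k$th coordinate of $h_N(s)$ is counted in $R$. If $g_k(s)\ne0$, then on $G$, and apart from a null set of times, that coordinate is within $N^{-1/2}$ of $g_k(s)$. The times at which the pointers do not read $g(s)$ contribute at most $\delta$ to $\|h_N-g\|_1$. So for large $N$, $Q$-almost surely on $G\cap\{R\le\delta\}$,
\begin{equation}\label{eq:close}
\|h_N-g\|_1\le2\delta+ntN^{-1/2}\le3\delta,\qquad\text{and hence}\quad\nu_N\in O_2 .
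\end{equation}

For a fixed trajectory, $R$ involves only variables $X_k$ at prefixes whose $k$th pointer reads $0$, and $G$ involves none of these. Thus $R$ and $G$ are independent under $\mathbb P$. Jensen's inequality gives $\mathbb E\exp(NR^2/(4n^2t^2))\le\mathbb Ee^{Z^2/4}=\sqrt2$, so
\begin{equation}\label{eq:R}
\mathbb P(R>\delta)\le\sqrt2\,e^{-N\delta^2/(4n^2t^2)} .
\end{equation}

\smallskip\noindent\emph{Step 3: second moment.}
Let $\varepsilon>0$ be smaller than all the differences $S(\mathcal S)-\sum_{i\in\mathcal S}E_i$ in \eqref{eq:strict}. Let $\mathcal T$ be the set of trajectories for which
\begin{enumerate}
\item[(i)] $L_N\in O_1$ and $dQ/dP_N\le e^{N(H(\mu)+\varepsilon)}$;
\item[(ii)] $\zeta_1,\dots,\zeta_K$ are distinct;
\item[(iii)] for each $\mathcal S\ne\emptyset$, the value taken by $(\zeta_i)_{i\in\mathcal S}$ has $Q$-probability at most $e^{-N(S(\mathcal S)-\varepsilon)}$.
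\end{enumerate}
This set does not depend on the disorder, and $Q(\mathcal T)\to1$ by the law of large numbers. For (ii), note that distinct clusters of the same level $k$ have times that are not $\sim_k$-equivalent.

Put $Y=Q(\mathcal T\cap G)$ and $\pi=\prod_i\pi_i$. By (ii), $\mathbb EY=\pi\,Q(\mathcal T)$. For $\omega,\omega'\in\mathcal T$, let $\mathcal S$ be the set of $i$ for which $\zeta_i'\in\{\zeta_1,\dots,\zeta_K\}$. The probability that $G$ holds for both trajectories is at most $\pi\prod_{i\notin\mathcal S}\pi_i$. Given $\omega$ and $\mathcal S\neq\emptyset$, the tuple $(\zeta'_i)_{i\in\mathcal S}$ has at most $K^K$ possible values. By (iii), the set of corresponding $\omega'\in\mathcal T$ has $Q$-measure at most $K^Ke^{-N(S(\mathcal S)-\varepsilon)}$. Therefore
$$
\mathbb EY^2\le(\mathbb EY)^2+\pi^2\sum_{\mathcal S\ne\emptyset}K^K\exp\Big(-N\Big[S(\mathcal S)-\varepsilon-\sum_{i\in\mathcal S}E_i\Big]+O(\sqrt N)\Big).
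$$
The sum is exponentially small. By Chebyshev's inequality and Borel--Cantelli, almost surely $Y\ge\pi/2$ for large $N$.

Next let $Y'=Q(\mathcal T\cap G\cap\{R>\delta\})$. By independence and \eqref{eq:R}, $\mathbb EY'/\pi$ is exponentially small. Hence almost surely $Y'\le\pi/4$ for large $N$. Now (i) and \eqref{eq:close} give
$$
P_N\big((L_N,\nu_N)\in O\big)\ge e^{-N(H(\mu)+\varepsilon)}(Y-Y')\ge\tfrac14\,\pi\,e^{-N(H(\mu)+\varepsilon)} .
$$
The claim follows from \eqref{eq:strict} on letting $\varepsilon\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
Fix a countable base $\mathcal B$ of the topology. In Proposition~\ref{prop:up} we may take $O\in\mathcal B$ and $M$ rational, so only countably many null sets arise. For each $O\in\mathcal B$ with $\inf_OJ<\infty$, apply Proposition~\ref{prop:low} along a sequence of points that approaches this infimum. Outside a single null set we then have, for all $(\mu,\nu)$,
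$$
\inf_{O}\liminf_{N\to\infty}\frac1N\ln P_N\big((L_N,\nu_N)\in O\big)
=\inf_{O}\limsup_{N\to\infty}\frac1N\ln P_N\big((L_N,\nu_N)\in O\big)=-J(\mu,\nu),
$$
where the infima are over all $O\in\mathcal B$ containing $(\mu,\nu)$. By \cite[Thm.~4.1.11]{DZ}, $J$ is lower semicontinuous and the weak LDP holds. Since $L_N$ is exponentially tight and $\mathcal Y$ is compact, the full LDP holds and $J$ is good \cite[Lemma~1.2.18]{DZ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Fix a landscape for which the static LDP holds. The clock divides $[0,t]$ into $M_N$ sojourns, where $M_N-1$ is Poisson with mean $Nt$. The values of $h_N$ on the sojourns are independent with law $m_N$, and they are independent of the clock.

\smallskip\noindent\emph{Lower semicontinuity.}
Let $\nu^{(m)}\to\nu$ with $\liminf I(\nu^{(m)})<\infty$. Pass to a subsequence attaining the lower limit, and choose asymptotically optimal representations in \eqref{eq:I}, all of cost at most some $C$. Discard intervals of zero energy and order the others by decreasing $|e^{(i)}|$. Extend finite families by empty intervals of zero energy. Then $|e^{(i)}|\le\sqrt{2C/i}$. Along a diagonal subsequence, all endpoints and energies converge. By the uniform bound on $|e^{(i)}|$, the associated functions converge in $L^1$, so the limiting family represents $\nu$. Fatou's lemma gives $I(\nu)\le\liminf I(\nu^{(m)})$. As $\mathcal Y$ is compact, $I$ is good.

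\smallskip\noindent\emph{Lower bound.}
By truncating a family and shrinking its intervals, it suffices to treat $h=\sum_ie^{(i)}1_{I_i}$ with finitely many intervals whose closures are disjoint subsets of $(0,t)$. The clock is silent on $\bigcup_iI_i$ with probability $e^{-N\sum_i|I_i|}$. Fix a small $r>0$. Conditionally on this silence, with probability tending to one, the clock rings within distance $r$ on both sides of each $I_i$, and $M_N\le2Nt$.

For such a clock, the sojourn containing $I_i$ has energy within $r$ of $e^{(i)}$ with probability at least $e^{-N|e^{(i)}|^2/2-o(N)}$. All other sojourns have energies of norm less than $r$ with probability tending to one, because $m_N(|e|\ge r)$ is exponentially small. These events are independent, and together they imply $\|h_N-h\|_1=O(r)$. This proves the lower bound.

\smallskip\noindent\emph{Upper bound.}
Let $\mathcal F\subset\mathcal Y$ be closed, and fix $\eta>0$ and $K\in\mathbb N$. Call a sojourn deep if its energy has norm greater than $\eta$. The probability of at least $K$ deep sojourns is at most
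$$
E[M_N^K]\,m_N(|e|\ge\eta)^K\le e^{-NK\eta^2/2+o(N)} .
$$
Setting $h_N$ to zero on the other sojourns changes it by at most $\eta t$ in $L^1$. So if $\nu_N\in\mathcal F$ and there are $k<K$ deep sojourns, their endpoints and energies lie in the compact set $\mathcal C_k$ of data
$$
0\le b_1\le c_1\le\dots\le b_k\le c_k\le t,\qquad e^{(1)},\dots,e^{(k)}\in[-2,2]^n,
$$
for which $h=\sum_ie^{(i)}1_{(b_i,c_i)}$ satisfies $\dist(\nu_h,\mathcal F)\le\eta t$.

If $k$ distinct sojourns have data within $r$ of a given point of $\mathcal C_k$, the clock is silent on $\bigcup_i(b_i+r,c_i-r)$. Conditioning on this silence only decreases the moments of $M_N$. A union bound over the sojourns therefore bounds the probability by
$$
E[M_N^k]\;e^{-N\sum_i(c_i-b_i-2r)}\prod_im_N\big(|e-e^{(i)}|\le r\big).
$$
By the static LDP, as $r\to0$ the exponential decay rate of this bound tends to $\sum_i(c_i-b_i+|e^{(i)}|^2/2)$ if all $e^{(i)}\in\mathcal K$, and to infinity otherwise. Taking a finite cover of each $\mathcal C_k$, we obtain
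$$
\limsup_{N\to\infty}\frac1N\ln P_N^{\all}(\nu_N\in\mathcal F)\le-\min\Big\{\frac{K\eta^2}2,\ \inf_{\dist(\nu,\mathcal F)\le\eta t}I(\nu)\Big\}.
$$
Let $K\to\infty$ and then $\eta\to0$. Since $I$ is good, the right side tends to $-\inf_{\mathcal F}I$.
\end{proof}

\section{Proof of the corollaries}

We need the cost of freezing a spin. For a Borel set $F\subset[0,t]$, let $P_F$ be $P$ conditioned on having no flip in $F$.

\begin{lemma}\label{lem:freeze}
Let $\mu\in\mathcal M(\mathcal D)$ with $\mu\ll P$, and let $F$ be a countable union of classes of the relation $\mu(\xi(s)=\xi(s'))=1$. For $s\le s'$, put $d=\mu(\xi(s)\ne\xi(s'))$ and $\tau=|[s,s']\setminus F|$. Then
\begin{equation}\label{eq:freeze}
H(\mu|P)\ge|F|+D(d\|q(\tau))\ge|F| .
\end{equation}
Conversely, let $F$ be any Borel set, and suppose that $D(d\|q(\tau))<\infty$. Reweight $P_F$ by constants on $\{\xi(s)\ne\xi(s')\}$ and its complement, so that this event has probability $d$. The resulting measure has relative entropy $|F|+D(d\|q(\tau))$ with respect to $P$.
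\end{lemma}

\begin{proof}
Let $C$ be one of the classes. Almost every path under $\mu$ is constant on a fixed countable dense subset of $C$. Such a path cannot flip at a point that is an accumulation point of $C$ from both sides. The other points of $C$ form a countable set, which almost surely contains no flip because $\mu\ll P$. Thus $\mu$-almost surely there is no flip in $F$, and $H(\mu|P)=|F|+H(\mu|P_F)$.

Under $P_F$, the number of flips in $(s,s']$ is Poisson with mean $\tau$, so it is odd with probability $q(\tau)$. The data processing inequality gives $H(\mu|P_F)\ge D(d\|q(\tau))$, with equality for the stated reweighting.
\end{proof}

In the following upper bounds on \eqref{eq:var} we consider pairs with $J(\mu,\nu)<\infty$. They have countably many traps, and only finitely many exceed any given positive depth. For the REM, $F$ denotes the union of the time classes of all traps, so that $e=0$ holds $\nu$-almost everywhere on $\{s\notin F\}$.

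\begin{proof}[Proof of Corollary~\ref{cor:grem}]
Let $\kappa(e)$ be the largest index $k$ with $e_k\ne0$, and let $\kappa(0)=0$. Apply Lemma~\ref{lem:freeze} to $\mu_j$ and the classes of the times $s_\gamma$ with $k(\gamma)\ge j$. This gives $H(\mu_j|P)\ge\nu(\kappa\ge j)$, and hence $H(\mu)\ge\int y_{\kappa(e)}\,d\nu$.

Choose $(s,e)\in\supp\nu$ at which $f(e)=-\lambda\,a\cdot e-y_{\kappa(e)}$ is at least $t^{-1}\int f\,d\nu$. The non-zero coordinates of $e$ are the depths of distinct traps, all represented at the time $s$. Those of level at most $l$ have entropy at most $y_l\ln2$, so $e\in\mathcal K$ by \eqref{eq:adm}. The functional in \eqref{eq:var} is therefore at most
$$
tf(e)-\tfrac12|e|^2\le p^{[\kappa(e)]}(t\lambda)-ty_{\kappa(e)} .
$$
Conversely, let $e$ be the maximiser in $p^{[k]}(t\lambda)$. Take $\nu=ds\otimes\delta_{-e}$, with $\mu_j=P_{[0,t]}$ for $j\le k$ and $\mu_j=P$ for $j>k$. There is one trap for each non-zero coordinate of $e$, and a set of traps with highest level $l$ has entropy $y_l\ln2$. The pair is thus admissible, and $J=ty_k+|e|^2/2$.

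For all-to-all dynamics, the functional is $\sum_i[|I_i|(-\lambda\,a\cdot e^{(i)}-1)-|e^{(i)}|^2/2]$. If it is positive, choose $i$ with the largest value of $-a\cdot e^{(i)}$. The sum is then at most $t(-\lambda\,a\cdot e^{(i)}-1)-|e^{(i)}|^2/2\le p^{[n]}(t\lambda)-t$. This value is attained with the single interval $(0,t)$, and the value $0$ is attained with the empty family.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
By the contraction principle, we have to minimise $J$, or $I$, subject to $\int e\,d\nu=tu$. Let $u\ne0$ and $z=\max_\gamma|z_\gamma|$. Then $z\le\beta_c$ by \eqref{eq:adm}. Moreover $t|u|\le z|F|$, and $J\ge|F|+z^2/2$ by Lemma~\ref{lem:freeze}. The same inequalities hold for any family in \eqref{eq:I}, with $F=\bigcup_iI_i$. Both minima are therefore at least
$$
\min\big\{t|u|/z+z^2/2:\ |u|\le z\le\beta_c\big\}.
$$
This value is attained by $h=\operatorname{sgn}(u)\,z\,1_{[0,T]}$ with $T=t|u|/z$, together with $\mu=P_{[0,T]}$ in the spin-flip case. The function of $z$ is convex with unconstrained minimiser $(t|u|)^{1/3}$. Projecting this point onto $[|u|,\beta_c]$ gives the three finite cases.
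\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rev}]
Put $b=\max\{0,p_0(\lambda T)-T\}$. For $T'\in[0,T]$ and $z\in[0,\beta_c]$,
\begin{equation}\label{eq:b}
T'(\lambda z-1)-z^2/2\le b .
\end{equation}
If $b>0$, equality holds only for $T'=T$ and $z=\min\{\lambda T,\beta_c\}$.

For all-to-all dynamics, consider the intervals of negative energy. Let $z$ be their largest absolute energy and $T'$ their total length inside $[0,T]$. Their contribution to the functional is at most the left side of \eqref{eq:b}. The intervals of positive energy are treated in the same way, so $\Theta^{\all}\le2b$. Equality is attained with the intervals $(0,T)$ and $(T,2T)$, or with the empty family.

For spin flips, let $z_1$ be the maximum of $(-e)_+$ on $\supp\nu\cap\{s\le T\}$, and let $z_2$ be the maximum of $e_+$ on $\supp\nu\cap\{s\ge T\}$. Both are at most $\beta_c$ by \eqref{eq:adm}. Put $T_1=|F\cap[0,T]|$ and $T_2=|F\cap[T,2T]|$. The field term in \eqref{eq:var} is at most $\lambda(T_1z_1+T_2z_2)$.

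If $z_1,z_2>0$, they belong to two distinct traps, represented at times $s_1\le T\le s_2$. Apply Lemma~\ref{lem:freeze} with these times. Then $\tau\le2T-T_1-T_2$ and
$$
J\ge T_1+T_2+D(d\|q(\tau))+(z_1^2+z_2^2)/2 .
$$
The entropy of the two traps is at most $\ln2+\Sh(d)$, so \eqref{eq:adm} gives the constraint in \eqref{eq:rev}. If $z_1z_2=0$, the same conclusions hold with $\tau=d=0$. This proves the upper bound in \eqref{eq:rev}.

For the lower bound, choose intervals $I_1\subset[0,T]$ and $I_2\subset[T,2T]$ of lengths $T_1$ and $T_2$ at distance $\tau$. Let $h=-z_11_{I_1}+z_21_{I_2}$. Take $\mu$ from the converse part of Lemma~\ref{lem:freeze}, with $F=I_1\cup I_2$ and with $s,s'$ the endpoints of the gap. There are at most two traps. Each has entropy $\ln2$, and if both are present their joint entropy is $\ln2+\Sh(d)$. Thus $(\mu,\nu_h)$ is admissible, which proves \eqref{eq:rev}.

The maximum in \eqref{eq:rev} is attained, by compactness and upper semicontinuity, and it lies in $[0,2b]$ by \eqref{eq:b}. If $b>0$, the value $2b$ requires $T_1=T_2=T$ and $z_1=z_2=\min\{\lambda T,\beta_c\}$. This forces $\tau=0$ and hence $d=0$. The entropy constraint then holds exactly when $(\lambda T)^2\le\ln2$.
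\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fix}]
The right side of \eqref{eq:fix} is non-negative, as the choice $\tau=t$, $d=q(t)$, $z=0$ shows. Suppose that the functional in \eqref{eq:var} is positive at $(\mu,\nu)$. Then there is a trap of most negative depth $-z$, represented at some time $s$. Apply Lemma~\ref{lem:freeze} with the times $0$ and $s$. Since $\xi(0)=1$, condition \eqref{eq:adm} gives $z^2/2\le\Sh(d)$. The functional is at most
$$
|F|(\lambda z-1)-z^2/2-D(d\|q(\tau)).
$$
Positivity forces $\lambda z>1$, and $|F|\le t-\tau$ then gives the upper bound. For the lower bound, take $h=-z1_{[\tau,t]}$ and use the converse part of Lemma~\ref{lem:freeze} with $F=[\tau,t]$.

Finally, let $p_0(t\lambda)>t$. As in \eqref{eq:b}, the maximum in \eqref{eq:fix} is at most $p_0(t\lambda)-t$, and equality requires $\tau=0$ and $z>0$. But $\tau=0$ forces $d=0$ and hence $z=0$. Since the maximum is attained, the inequality is strict.
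\end{proof}

\section{Outlook: other landscapes}

The hierarchy enters the definition of a trap: two prefixes that agree at one level also agree at all lower levels. In non-hierarchical versions of the GREM, coincidences on overlapping groups of blocks constrain one another. We expect that the sum in \eqref{eq:J} must then be replaced by a minimum over compatible patterns of coincidences.

Our argument does not cover $p$-spin glasses. There a bounded number of spin flips changes the energy by only $o(N)$, so the pointer construction fails. We have also not addressed corrections of order $e^{o(N)}$ or times that grow with $N$.

\end{document}
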